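\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\scalprod}[2]{\left\langle #1,#2 \right\rangle}
\DeclareMathOperator{\cells}{\textit{cells}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Floodlight Theorem\\ for Recursively-Regular Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.2cm}

\begin{abstract}
A polyhedral fan is \emph{recursively regular} if it arises from a convex cone by repeatedly replacing a cell with a regular subdivision of that cell.
Jaume and Rote proved that the $n$ cells of such a fan can be translated to any $n$ points of the reverse cone, one cell to each point, so that they still cover the original cone.
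In particular, the cells of a complete recursively-regular fan can illuminate the whole space from any $n$ points.
We prove this theorem from the definitions by one induction, whose step is a cyclic exchange of points.
No power diagrams, duality or limits are needed, and the case of regular fans is not assumed.
\end{abstract}

\section{Introduction}

A regular polyhedral complex is the shadow of the lower boundary of a convex polyhedron.
Voronoi diagrams, Delaunay triangulations and normal fans of polytopes are of this kind.
If the cells of a regular complex are subdivided regularly in their turn, the result need not be regular.
Jaume and Rote~\cite{JR} called the complexes obtained by iterating this operation \emph{recursively regular}.
Similar objects are known as hierarchical affine partitions~\cite{AK} and hierarchical Laguerre tessellations~\cite{BGMN}.

The principal application in~\cite{JR} is an illumination theorem.
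Think of the $n$ cells of a fan as floodlights that can be moved but not rotated.
If the fan fills the space and is recursively regular, then the floodlights can be distributed over any $n$ prescribed positions without leaving a point in the dark.
There is also a version for fans that fill only a convex cone.
This note gives an elementary proof of both statements.

Throughout, $[m]=\{1,\dots,m\}$, and $x-P=\{x-p: p\in P\}$ for $x\in\R^d$ and $P\subset\R^d$.

\subsection{Regular and recursively-regular complexes}

Our terminology is that of~\cite{JR}.
All polyhedral complexes in this note are finite, lie in $\R^d$, and have only $d$-dimensional maximal faces, called \emph{cells}.
We write $\cells(\mathcal S)$ for the set of cells of $\mathcal S$ and $|\mathcal S|$ for their union, the \emph{ground set}.
A \emph{coarsening} of $\mathcal S$ is a complex with the same ground set whose cells are unions of cells of $\mathcal S$.
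The \emph{restriction} of $\mathcal S$ to a cell $D$ of a coarsening consists of the cells of $\mathcal S$ inside $D$ and their faces. Its ground set is $D$.

If a polyhedron $Q\subset\R^{d+1}$ lies on or above the graph of an affine function $\ell:\R^d\to\R$, its intersection with that graph is a \emph{lower face} of $Q$.
A complex is \emph{regular} if it consists of the projections to $\R^d$ of the lower faces of some polyhedron.
A complex $\mathcal S$ is \emph{recursively regular} if it has a single cell, or if it has a regular coarsening with at least two cells such that the restriction of $\mathcal S$ to each of these cells is recursively regular.
The coarsening may be $\mathcal S$ itself, so regular complexes are included and the class is the one defined in~\cite{JR}.
The ground set of such a complex is convex, being a projection of a polyhedron.

\subsection{The floodlight problem}
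\label{sec:history}

A \emph{fan} is a complex $\mathcal F$ of cones with apex at the origin.
It is \emph{complete} if $|\mathcal F|=\R^d$, and its \emph{reverse cone} is $-|\mathcal F|$.
A \emph{covering assignment} for $\mathcal F$ and a point set $P$ is a bijection $\sigma:\cells(\mathcal F)\to P$ with
\[
|\mathcal F|\subset\bigcup_{C\in\cells(\mathcal F)}\bigl(C+\sigma(C)\bigr).
\]

Galperin and Galperin~\cite{GG} showed in 1981 that a complete regular fan has a covering assignment for every point set of the right size.
Their solution, found again by Rote~\cite{Rote}, is an optimal matching between cells and points.
The planar case was also treated by Bose et al.~\cite{Bose}.
Karasev~\cite{Karasev} studied coverings and packings by translates of the parts of more general convex partitions of $\R^d$.\footnote{We have not been able to consult the texts of~\cite{GG} and~\cite{Karasev}. As we recall it, the latter includes hierarchical partitions of $\R^d$, so it may already contain the complete case of Theorem~\ref{thm:main}.}

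For recursively-regular fans, Jaume and Rote distribute the points among the cells of a regular coarsening and recurse.
To distribute them, they invoke the theorem of Aurenhammer, Hoffmann and Aronov~\cite{AHA} on power diagrams with a prescribed number of points in each region.
A second power diagram provides the region that each group of floodlights has to cover, and a lemma from~\cite{Rote} relates the two diagrams.
At the bottom of the recursion, they extend each regular fan to a complete one, apply the theorem of Galperin and Galperin, and cut the cells back.

Another route is suggested by a lemma of Akopyan and Karasev~\cite[Lemma~3.5]{AK}, who approximate a hierarchical partition by regular ones, weighting the levels of the hierarchy by powers of a small~$\varepsilon$.
On this route one proves the regular case first, shows that the perturbed cells converge, and passes to the limit along a subsequence on which the assignment is constant.

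\subsection{Our contribution}

We show that the recursive case takes hardly more work than the regular one, once the right statement is proved by induction.
That statement is: \emph{a point $x$ is illuminated whenever $x-P$ is contained in the ground set}.
If $x$ remains dark, the induction hypothesis supplies one misplaced point in every group, and moving some of these points around a cycle improves the grouping.
Thus no regions have to be constructed for the groups, and no fan has to be extended or perturbed.
The complete case, the conic case and the theorem of Galperin and Galperin are proved at the same time.

The recursion over a regular coarsening is taken from~\cite{JR}.
The extremal choice is that of~\cite{GG,Rote}; with prescribed group sizes, it is the constrained least-squares assignment of~\cite{AHA}.
Improving an assignment along a cycle is a classical device, familiar from cyclic monotonicity~\cite{Rockafellar} and from Gale's top trading cycles~\cite{SS}, and we claim no novelty for the argument in the regular case.
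What we add is the induction hypothesis, together with the observation that the exchange applies to whole groups of points and therefore carries out the entire inductive step.

\section{Illumination by floodlights}

In this section we prove the following result, which is Theorem~3.4 in the arXiv version of~\cite{JR}.
For a complete fan, the condition on the position of the points is void.

\begin{theorem}[Jaume and Rote~\cite{JR}]
\label{thm:main}
If $\mathcal F$ is a full-dimensional recursively-regular fan in $\R^d$ with $n$ cells, then every set $P\subset-|\mathcal F|$ of $n$ points admits a covering assignment.
\end{theorem}

Regularity enters only through one inequality.

\begin{lemma}
\label{lem:lift}
Let $D_1,\dots,D_m$ be the cells of a regular complex.
There are affine functions $\ell_1,\dots,\ell_m$ such that $\ell_j(y)>\ell_i(y)$ whenever $y\in D_j\setminus D_i$.
\end{lemma}

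\begin{proof}
Let $Q$ be a polyhedron whose lower faces project to the complex, and let $\ell_i$ define the lower face over $D_i$.
If $y\in D_j$, then $(y,\ell_j(y))\in Q$, and hence $\ell_j(y)\ge\ell_i(y)$.
In case of equality this point lies in the face over $D_i$, so $y\in D_i$.
\end{proof}

We come now to the statement that is proved by induction. Here the cells need not be cones.

\begin{proposition}
\label{prop:main}
Let $\mathcal S$ be a recursively-regular complex with $n$ cells, and let $P\subset\R^d$ be any set of $n$ points.
There is a bijection $\sigma:\cells(\mathcal S)\to P$ such that the translates $C+\sigma(C)$ cover every point $x$ with $x-P\subset|\mathcal S|$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, the claim is that $x-p\in C$ implies $x\in C+p$.

For $n>1$, take a regular coarsening with cells $D_1,\dots,D_m$ such that the restriction $\mathcal S_i$ of $\mathcal S$ to $D_i$ is recursively regular and has $n_i<n$ cells, for every $i\in[m]$.
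Let $\ell_i(y)=\scalprod{a_i}{y}+b_i$ be the functions of Lemma~\ref{lem:lift}.
Among the partitions of $P$ into groups $P_1,\dots,P_m$ of sizes $n_1,\dots,n_m$, choose one that minimizes $\sum_{i}\sum_{p\in P_i}\scalprod{a_i}{p}$.
This one partition maximizes
\begin{equation}
\label{eq:score}
\sum_{i=1}^m\sum_{p\in P_i}\ell_i(x-p)
\;=\;\sum_{i=1}^m n_i\,\ell_i(x)\;-\;\sum_{i=1}^m\sum_{p\in P_i}\scalprod{a_i}{p}
\end{equation}
for \emph{every} $x\in\R^d$, because the first sum on the right does not depend on the partition.
Apply the induction hypothesis to each $\mathcal S_i$ and $P_i$, and combine the $m$ bijections into $\sigma$.

Suppose that $x-P\subset|\mathcal S|$ but $x$ is not covered.
Since the translated cells of $\mathcal S_i$ miss $x$, the induction hypothesis gives a point $p_i\in P_i$ with $x-p_i\notin D_i$, for every $i\in[m]$.
As $x-p_i\in|\mathcal S|$, there is an index $f(i)$ such that
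\[
x-p_i\in D_{f(i)}\setminus D_i .
\]
The map $f$ from the finite set $[m]$ to itself has a cycle.
For each $i$ on this cycle, move $p_i$ from $P_i$ to $P_{f(i)}$.
Every group on the cycle loses one point and gains one, so the sizes are preserved.
On the left side of~\eqref{eq:score}, the term $\ell_i(x-p_i)$ of each moved point becomes $\ell_{f(i)}(x-p_i)$, which is strictly larger by Lemma~\ref{lem:lift}.
This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ground set $K=|\mathcal F|$ is a convex cone and $-P\subset K$.
Hence every $x\in K$ satisfies $x-P\subset K+K=K$, and is covered by the assignment of Proposition~\ref{prop:main}.
\end{proof}

\section{Concluding remarks and open problems}

Proposition~\ref{prop:main} says that the translated cells cover $\bigcap_{p\in P}(|\mathcal S|+p)$, wherever the points lie.
Any hierarchy of regular coarsenings will do, so the finest regular coarsening and the regularity tree of~\cite{JR} play no role.
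The proof also never uses that the subdivisions of different cells $D_i$ agree along their common faces.
It therefore applies as it stands to hierarchical partitions that are not face-to-face.

The proof is constructive.
Once the hierarchy and its affine functions are given, choosing the groups is a linear assignment problem, in which $a_i$ is repeated $n_i$ times and matching it to $p$ costs $\scalprod{a_i}{p}$.
In fixed dimension, the Hungarian method solves all the problems on one level of the hierarchy with $O(n^3)$ arithmetic operations.

Jaume and Rote ask whether a complete fan that has a covering assignment for every point set of the right size must be recursively regular.
Our argument starts from the functions $\ell_i$ and gives no way of recovering them from the covering property, so it does not answer this question.

\end{document}
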